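\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
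\newcommand{\Drig}{\mathbf{D}_{\rm rig}}
\newcommand{\Xtri}{X_{\rm tri}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The existence of trianguline $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field and let $G$ be a split reductive group with maximal torus $T$. We ask which characters $\delta\colon K^\times\to T(\Qpbar)$ are parameters of trianguline $G$-valued representations of the absolute Galois group of $K$. Outside an explicit set of resonant characters the answer is a finite list of inequalities, which combines those of Kedlaya and Mazur. We deduce, with no restriction on $\delta$, that $\delta$ occurs on a trianguline variety if and only if its slope lies in the cone spanned by the positive coroots. For three-dimensional representations over $\Qp$ we also settle the resonant case, in which one further inequality appears.
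\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite extension $K$ of $\Qp$. An $n$-dimensional $p$-adic representation of $\sG_K=\Gal(\overline K/K)$ is called trianguline if its $(\phi,\Gamma)$-module over the Robba ring is a successive extension of objects of rank one. These objects are given by characters $\delta_1,\dots,\delta_n$ of $K^\times$, and the tuple $\delta=(\delta_1,\dots,\delta_n)$ is called a parameter of the representation; see \cite{BergerSurvey} for a survey. Trianguline representations are the local counterparts of $p$-adic automorphic forms of finite slope, and $\delta$ plays the role of the weight together with the eigenvalues of the $U_p$-operators. One would therefore like to know which tuples $\delta$ occur. The difficulty is that a successive extension comes from a Galois representation only if it is \'etale. This is a condition on all of its submodules, and not just on the members of the given flag.

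For $n=2$ the answer is contained in the classification of Colmez \cite{Colmez} for $K=\Qp$ and of Nakamura \cite{Nakamura} for general $K$. In higher dimension Chenevier \cite{Chenevier} constructed moduli spaces of successive extensions, and Hellmann \cite{Hellmann} cut out the open subspace that carries Galois representations. This led to the trianguline variety of Breuil, Hellmann and Schraen \cite{BHS}, which Conti, Moakher and Quast \cite{CMQ} have studied for reductive groups. These constructions leave open which parameters lie in the image of that subspace. By Kedlaya's theory \cite{Kedlaya} the partial sums of the slopes of the $\delta_i$ must be non-negative; compare \cite{HellmannSchraen}. When no two weights differ by an integer, it is not hard to see that this suffices. At the other extreme, when the weights are strictly decreasing integers, the question is one about filtered modules. It is then governed by Mazur's inequality, whose converse was proved in various forms by Fontaine and Rapoport \cite{FR}, Breuil and Schneider \cite{BS}, Hu \cite{Hu}, and Hartl and Hellmann \cite[\S\,9]{HH}. To our knowledge no criterion was available between these two extremes for any $n\ge3$.

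In this article we give such a criterion for every $K$ and every split reductive group, and we determine the image of the trianguline variety in the space of parameters.

\smallskip

Here are the precise statements. Let $G\supset B\supset T$ be a split connected reductive group, a Borel subgroup and a maximal torus. A continuous character $\delta\colon K^\times\to T(\Qpbar)$ has a slope $\nu(\delta)\in X_*(T)\otimes\BQ$, and a weight for each embedding $\tau\colon K\to\Qpbar$. We write $\nu\succeq0$ if $\nu$ is a non-negative linear combination of the simple coroots, and $\nu\succ0$ if all coefficients are positive. For $\GL_n$ the condition $\nu\succeq 0$ says that the partial sums of the slopes are non-negative and that the total sum is zero.

Let $\Delta_\delta$ be the set of simple roots $\alpha$ for which all weights of $\alpha\circ\delta$ are positive integers, and let $W_\delta$ be the group generated by the corresponding reflections. For $w\in W_\delta$ we let $w\cdot\delta$ be the unique character that has the same weights as $\delta$ and differs from $w(\delta)$ by an algebraic character.

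\medskip\noindent
{\bfseries Theorem~\ref{ThmNecessary}.}
{\it If $\delta$ is a parameter of a trianguline representation $\sG_K\to G(\Qpbar)$, then $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$.}

\medskip

For the converse we have to exclude certain \emph{resonant} characters; see Definition~\ref{DefResonant}. A character can be resonant only if its composition with some positive root is the product of the cyclotomic character and an algebraic character. There are no resonant characters for $\GL_2$, and none with $\Delta_\delta$ equal to the set of all simple roots.

\medskip\noindent
{\bfseries Theorem~\ref{ThmExistence}.}
{\it A non-resonant character $\delta$ is a parameter of a trianguline representation $\rho\colon\sG_K\to G(\Qpbar)$ if and only if $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$. If $\nu(w\cdot\delta)\succ0$ for all $w\in W_\delta$, then $\rho$ can be chosen irreducible.}

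\medskip

The trianguline variety $\Xtri(\bar\rho)$ of a residual representation $\bar\rho$ is defined as a Zariski closure. So it may contain pairs $(\rho,\delta)$ in which $\delta$ is not a parameter of $\rho$. With these points included, the inequalities for $w\ne1$ disappear, and so does the hypothesis on $\delta$.

\medskip\noindent
{\bfseries Theorem~\ref{ThmImage}.}
{\it A continuous character $\delta\colon K^\times\to T(\Qpbar)$ lies in the image of $\Xtri(\bar\rho)$ for some $\bar\rho$ if and only if $\nu(\delta)\succeq0$.}

\medskip

The hypothesis in Theorem~\ref{ThmExistence}, on the other hand, cannot be dropped. We give the complete answer in the first case in which resonance occurs. Here $k_i$ and $s_i$ denote the weight and the slope of $\delta_i$, and $\epsilon=x|x|$ is the cyclotomic character.

\medskip\noindent
{\bfseries Theorem~\ref{ThmThree}.}
{\it Let $K=\Qp$. A triple $\delta=(\delta_1,\delta_2,\delta_3)$ is a parameter of a trianguline representation if and only if the following conditions hold.
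\begin{enumerate}
\item $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$.
\item If $k_1-k_3\in\BZ_{\ge1}$ and $\delta_1/\delta_2=\epsilon x^{-a}$ with $a\in\BZ_{\ge1}$, then $s_3+k_2-k_3\ge0$.
\item If $k_1-k_3\in\BZ_{\ge1}$ and $\delta_2/\delta_3=\epsilon x^{-a}$ with $a\in\BZ_{\ge1}$, then $s_1+k_2-k_1\le0$.
\end{enumerate}}

\medskip

We do not obtain an exact criterion for resonant characters in general. For them Theorems~\ref{ThmNecessary} and~\ref{ThmImage} still apply.

\smallskip

To control all submodules of an extension we regard its triangulations as fixed chambers in the building of $G$ over the fractions of the Robba ring. Two fixed chambers are joined by a gallery of fixed chambers. Such a gallery can cross a wall only if a certain extension of rank one objects splits after inverting Fontaine's element $t$. We first construct an object for the Levi subgroup defined by $\Delta_\delta$ from a filtration in general position, as in \cite{FR,BS}. It has finitely many triangulations. We then extend it across the unipotent radical in such a way that no gallery can leave this finite set.

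\bigskip\noindent
{\bf Notations:} We put $d=[K:\Qp]$ and let $v$ be the valuation on $\Qpbar$ with $v(p)=1$. Coefficients are taken in a finite extension $L\subset\Qpbar$ of $\Qp$ for which the set $\Sigma$ of embeddings $K\to L$ has $d$ elements. We enlarge $L$ when necessary, and we keep track of this where it matters. The set $\BN$ contains $0$.

All characters are continuous. For $k\in\BZ^\Sigma$ we write $x^k$ for the \emph{algebraic} character $\prod_\tau\tau^{k_\tau}$ of $K^\times$. We put $|\cdot|=|\Nm_{K/\Qp}|_p$ and $\epsilon=\Nm_{K/\Qp}\cdot|\cdot|$. Class field theory is normalized so that uniformizers correspond to geometric Frobenius elements. The \emph{weights} $\wt_\tau(\eta)\in L$ of a character $\eta\colon K^\times\to L^\times$ are defined by writing its derivative at $1$ as $\sum_\tau\wt_\tau(\eta)\tau$. If they are integers, then $\eta=x^k\chi$ with $k_\tau=\wt_\tau(\eta)$ and $\chi$ smooth. The \emph{slope} of $\eta$ is $\slp(\eta)=v(\eta(p))/d$. Thus $\slp(x^k)=\frac1d\sum_\tau k_\tau$ and $\slp(|\cdot|)=-1$. We call $\eta$ \emph{positive} if all its weights lie in $\BZ_{\ge1}$, and \emph{special} if $\eta=\epsilon x^k$ with $k\in\BN^\Sigma$. Special characters are positive.

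The groups $G\supset B\supset T$ are split over $\CO_L$, and outside Section~\ref{SectVariety} we only use their generic fibers. We write $U$ for the unipotent radical of $B$, $\Delta$ for the set of simple roots, $W$ for the Weyl group, and $V_\lambda$ for the irreducible representation of highest weight $\lambda$. For $\delta\colon K^\times\to T(L)$ and $\lambda\in X^*(T)$ we abbreviate $\lambda\circ\delta$ to $\lambda\delta$. We define $\nu(\delta)\in X_*(T)\otimes\BQ$ and $\wt_\tau(\delta)\in X_*(T)\otimes L$ by
\[
\langle\lambda,\nu(\delta)\rangle=\slp(\lambda\delta)\qquad\text{and}\qquad\langle\lambda,\wt_\tau(\delta)\rangle=\wt_\tau(\lambda\delta).
\]
Note that $\nu\succeq0$ if and only if $\langle\lambda,\nu\rangle\ge0$ for all dominant $\lambda\in X^*(T)$.

\section{$(\phi,\Gamma)$-modules over the Robba ring}\label{SectRobba}

Let $\CR$ be the Robba ring of $K$ with coefficients in $L$, which is called $\CR_L(\pi_K)$ in \cite{KPX}. It is a finite product of B\'ezout domains, and $\phi$ permutes the factors transitively. The actions of $\phi$ and $\Gamma$ extend to the total ring of fractions $F$ of $\CR$. A \emph{$(\phi,\Gamma)$-module} is a finite free $\CR$-module $D$ with commuting semi-linear actions of $\phi$ and $\Gamma$, such that the linearization of $\phi$ is bijective and $\Gamma$ acts continuously. By a submodule we mean a sub-$(\phi,\Gamma)$-module. It is \emph{saturated} if it is a direct summand as an $\CR$-module. Intersection with $D$ identifies the stable $F$-submodules of $D\otimes_\CR F$ with the saturated submodules of $D$.

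Write $\Gamma$ as the product of its torsion subgroup $\Gamma_{\rm tor}$ and a procyclic group with generator $\gamma$, and consider the discrete monoid
\[
\Lambda=\phi^{\BN}\times\gamma^{\BZ}\times\Gamma_{\rm tor}.
\]
Its cohomology $H^i(D)$ is computed by Herr's complex and vanishes for $i>2$. The space $H^1(D)$ classifies extensions of $\CR$ by $D$ in the category of $(\phi,\Gamma)$-modules; see \cite{Liu}. It also classifies such extensions among semi-linear $\Lambda$-modules. Hence a semi-linear $\Lambda$-module that is a successive extension of $(\phi,\Gamma)$-modules is itself a $(\phi,\Gamma)$-module.

We will use the following three known theorems. For parts (a) and (b) of the first see \cite[\S\,6.2]{KPX}, and for part (c) see \cite[\S\,2]{Bergdall}.

\begin{theorem}\label{ThmRankOne}
\begin{enumerate}
\item The $(\phi,\Gamma)$-modules of rank one are classified, compatibly with tensor products, by the characters $\eta\colon K^\times\to L^\times$. We denote them by $\CR(\eta)$. There are elements $t_\tau\in\CR$, whose product is $t$ up to a unit, such that the non-zero submodules of $\CR(\eta)$ are the modules $\prod_\tau t_\tau^{k_\tau}\,\CR(\eta)\cong\CR(x^k\eta)$ with $k\in\BN^\Sigma$.
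\item Write $H^i(\eta)=H^i(\CR(\eta))$. Then $H^2(\eta)$ has dimension one if $\eta$ is special, and is zero otherwise. Moreover $\dim H^1(\eta)=d+\dim H^0(\eta)+\dim H^2(\eta)$, and $H^0(\eta)=0$ unless $\eta$ is algebraic.
\item The space $H^0(\CR(\eta)/t_\tau\CR(\eta))$ has dimension one if $\wt_\tau(\eta)=0$, and is zero otherwise.
\end{enumerate}
\end{theorem}

The second is Kedlaya's slope filtration theorem \cite{Kedlaya}, together with the equivalence of Fontaine, Cherbonnier--Colmez and Kedlaya; see \cite{BergerSurvey}.

\begin{theorem}\label{ThmSlopes}
Every $(\phi,\Gamma)$-module has a unique filtration by saturated submodules whose graded pieces are pure of strictly increasing slopes. The module $\CR(\eta)$ is pure of slope $\slp(\eta)$. Tensor products and duals of pure modules are pure, with the expected slopes. There is no non-zero map from a pure module to a pure module of strictly larger slope. The functor $\Drig$ is a tensor equivalence between the $L$-linear representations of $\sG_K$ and the \emph{\'etale} modules, that is, those which are pure of slope zero.
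\end{theorem}

In particular a submodule of rank one of an \'etale module has non-negative slope.

The third theorem concerns de Rham modules. Put $\bB_\tau=\bB_{\rm dR}^+\otimes_{K,\tau}L$. Berger \cite{BergerPairs} defines exact tensor functors $D\mapsto\bW_\tau(D)$ to free $\bB_\tau$-modules with a continuous semi-linear action of $\sG_K$. A module $D$ is \emph{de Rham} if each $\bW_\tau(D)$ is a direct sum of modules of the form $t^j\bB_\tau$. For smooth $\chi$ one has $\bW_\tau(\CR(x^k\chi))\cong t^{k_\tau}\bB_\tau$. By Tate's theorem $H^1(\sG_K,t^m\bB_{\rm dR}^+)=0$ for $m\ge1$. Therefore
\begin{equation}\label{EqTate}
\text{every extension of $t^j\bB_\tau$ by $t^{j'}\bB_\tau$ with $j'>j$ splits.}
\end{equation}

By a \emph{filtered Weil--Deligne representation} we mean a Weil--Deligne representation $(V,r,N)$ of $K$ over $L$, together with an increasing, exhaustive and separated $\BZ$-filtration $V_{\tau,\le j}$ of $V$ for each $\tau\in\Sigma$. The operator $N$ sends an eigenvector of $r$ with character $\chi$ to zero or to an eigenvector with character $|\cdot|\chi$. The next statement is the main result of \cite{BergerFiltered}, rewritten by means of \cite[\S\,4]{BS}. Our $V_{\tau,\le j}$ corresponds to the usual ${\rm Fil}^{-j}$.

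\begin{theorem}\label{ThmBerger}
Let $K'/K$ be a finite Galois extension all of whose embeddings into $\Qpbar$ factor through $L$. There is an exact, fully faithful, $L$-linear tensor functor $\bD$ from the filtered Weil--Deligne representations that are unramified over $K'$ to the de Rham $(\phi,\Gamma)$-modules. Every de Rham module lies in its essential image for suitable $K'$ and $L$. The saturated submodules of $\bD(V)$ are the $\bD(V')$, where $V'\subset V$ is a subrepresentation with the induced filtrations. A line with character $\chi$ and jumps $k=(k_\tau)$ is sent to $\CR(x^k\chi)$.
\end{theorem}

We need two consequences of these results.

\begin{definition}
An extension $0\to\CR(\eta)\to E\to\CR\to0$, or its class in $H^1(\eta)$, is \emph{generically split} if $E$ has a submodule of rank one that is not contained in $\CR(\eta)$.
\end{definition}

\begin{lemma}\label{LemmaGenSplit}
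The generically split classes form a subspace of $H^1(\eta)$ whose formation commutes with extension of $L$. It is a proper subspace if $\eta$ is not positive, and also if $\eta$ is special.
\end{lemma}

\begin{proof}
By Theorem~\ref{ThmRankOne}(a) an extension is generically split if and only if it splits over $t^m\CR\subset\CR$ for some $m$. This means that its class lies in the kernel of $H^1(\CR(\eta))\to H^1(t^{-m}\CR(\eta))$. These kernels increase with $m$, which proves the first assertion.

The kernel is a quotient of $H^0(t^{-m}\CR(\eta)/\CR(\eta))$. The module $t^{-m}\CR(\eta)/\CR(\eta)$ has a filtration with one graded piece for each $\tau$ and each $1\le j\le m$. This piece has the form $\CR(\eta')/t_\tau\CR(\eta')$ with $\wt_\tau(\eta')=\wt_\tau(\eta)-j$. By Theorem~\ref{ThmRankOne}(c) the dimension of the kernel is at most the number of $\tau$ with $\wt_\tau(\eta)\in\BZ_{\ge1}$. Finally $\dim H^1(\eta)\ge d$, with strict inequality if $\eta$ is special.
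\end{proof}

In the next lemma the monodromy operator is handled as in the proof of \cite[Theorem~9.3]{HH}.

\begin{lemma}\label{LemmaLine}
Let $D$ be a de Rham module that is a successive extension of modules $\CR(x^{m_i}\chi_i)$, with $m_i\in\BZ^\Sigma$ and $\chi_i$ smooth. After enlarging $L$, the module $D$ has a submodule of rank one and of slope at most
\[
\min_i\slp(\chi_i)+\frac1d\sum_\tau\max_i m_{i,\tau}.
\]
\end{lemma}

\begin{proof}
Write $D=\bD(V)$. The Jordan--H\"older factors of $r$ are the $\chi_i$, and the jumps of the filtration at $\tau$ are the $m_{i,\tau}$. The inertia group acts semi-simply, through characters that extend to the Weil group. So its isotypic components are stable under $r$, and every $\chi_i$ is the character of an eigenvector. Choose an eigenvector for which $\slp(\chi_i)$ is minimal. It is killed by $N$, because $\slp(|\cdot|\chi_i)<\slp(\chi_i)$. Thus it spans a subrepresentation, whose jump at $\tau$ is at most $\max_im_{i,\tau}$. Now apply $\bD$.
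\end{proof}

\section{Triangulations and the \'etale condition}\label{SectTriang}

\begin{definition}
Let $H$ be a linear algebraic group over $L$.
\begin{enumerate}
\item An \emph{$H$-module} is an exact $L$-linear tensor functor $\CE$ from $\Rep_LH$ to $(\phi,\Gamma)$-modules. It is \emph{\'etale} if all $\CE(V)$ are \'etale.
\item The \emph{parameter} of a $B$-module $\CB$ is the character $\delta\colon K^\times\to T(L)$ with $\CB(\lambda)\cong\CR(\lambda\delta)$ for all $\lambda\in X^*(T)$.
\item A \emph{triangulation} of a $G$-module $\CE$ is a $B$-module together with an isomorphism between its restriction to $\Rep_LG$ and $\CE$. We identify isomorphic triangulations.
\item A representation $\rho\colon\sG_K\to G(\Qpbar)$ is \emph{trianguline with parameter $\delta$} if, for $L$ large enough, the $G$-module $V\mapsto\Drig(V\circ\rho)$ has a triangulation with parameter $\delta$.
\end{enumerate}
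\end{definition}

This is the notion used in \cite{CMQ}, and for $\GL_n$ it is the usual one. By Theorem~\ref{ThmSlopes} an \'etale $G$-module defines a fiber functor on $\Rep_LG$ over $L$ with an action of $\sG_K$. So it comes from a representation $\sG_K\to G(L')$ as soon as $L'/L$ trivializes the corresponding $G$-torsor. The set $H^1(L,G)$ is finite by \cite[III.4]{Serre}. Hence one finite extension $L'$ works for all \'etale $G$-modules over $L$.

Torsors over $\CR$ under split connected solvable groups are trivial, because $\CR$ has trivial Picard group. So a $B$-module is given by a cocycle $c\colon\Lambda\to B(\CR)$. The same holds for any $H$-module that is induced from a split connected solvable subgroup of $H$. The module $\CE(V)$ is then $V\otimes_L\CR$, with $g\in\Lambda$ acting by $c(g)\circ g$.

Let $\CE$ be a $G$-module that has a triangulation, and fix a cocycle $c$ for it. By a parabolic subgroup of $G_F$ we mean a parabolic subgroup over each factor of $F$. We call it \emph{stable} if it is fixed by the action $g*Q=c(g)\,g(Q)\,c(g)^{-1}$ of $\Lambda$. The \emph{relative position} of two Borel subgroups is defined on each factor by $\pos(hBh^{-1},h'Bh'^{-1})=w$ if $h^{-1}h'\in BwB$. For stable Borel subgroups it is the same on all factors, because $\phi$ permutes the factors transitively. We recall two facts on the building of $G$ over a field; see \cite[\S\,4]{BorelTits} and \cite[\S\,3]{TitsBuildings}.

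\smallskip\noindent
(i) Let $Q$ be a parabolic subgroup of type $I\subset\Delta$, and let $B_1$ be a Borel subgroup. Then $\pr_Q(B_1)=(B_1\cap Q)R_u(Q)$ is a Borel subgroup contained in $Q$. The element $w=\pos(\pr_Q(B_1),B_1)$ is the shortest element of the coset $W_Iw$.

\smallskip\noindent
(ii) If $\pos(B_1,B_2)=w$ and $\ell(s_\alpha w)<\ell(w)$ for some $\alpha\in\Delta$, then there is a unique Borel subgroup $B_3$ with $\pos(B_1,B_3)=s_\alpha$ and $\pos(B_3,B_2)=s_\alpha w$.

\smallskip\noindent
Both constructions commute with conjugation and with field extensions. So they take stable subgroups to stable subgroups.

For $\alpha\in\Delta$ choose a root coordinate $U\to\BG_a$. Together with $\alpha$ it defines a two-dimensional representation $Y_\alpha$ of $B$, which is an extension of the trivial character by $\alpha$. If $P_\alpha\supset B$ is the minimal parabolic subgroup attached to $\alpha$, then $P_\alpha/B$ is $B$-equivariantly isomorphic to the variety of lines in $Y_\alpha$. The base point corresponds to the line $\alpha$. For a $B$-module $\CB$ with parameter $\delta$ we write
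\[
e_\alpha(\CB)\in H^1(\alpha\delta)
\]
for the class of $\CB(Y_\alpha)$. It is well defined up to a scalar.

\begin{lemma}\label{LemmaChambers}
Let $\CE$ be a $G$-module that has a triangulation.
\begin{enumerate}
\item The triangulations of $\CE$ correspond bijectively to the stable Borel subgroups of $G_F$.
\item Every stable parabolic subgroup contains a stable Borel subgroup.
\item Let $\CB_1$ and $\CB_2$ be triangulations in relative position $w$, and let $\alpha\in\Delta$ satisfy $\ell(s_\alpha w)<\ell(w)$. Then $e_\alpha(\CB_1)$ is generically split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Embed $G/B$ into a projective space. Over a product of B\'ezout domains the saturation of a line is a direct summand. Hence $(G/B)(F)=(G/B)(\CR)$. This set equals $G(\CR)/B(\CR)$, because $B$-torsors over $\CR$ are trivial. The point $hB$ is stable if and only if the cocycle $g\mapsto h^{-1}c(g)g(h)$ takes values in $B(\CR)$. It remains to see that such a cocycle defines a $B$-module. To a dominant character $\lambda$ it attaches a saturated submodule of $\CE(V_\lambda)$. Every character is a difference of dominant ones, and every representation of $B$ is a successive extension of characters. So we obtain $(\phi,\Gamma)$-modules in all cases.

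(b) Apply (i) to any stable Borel subgroup.

(c) We may assume that $c$ is a cocycle for $\CB_1$, so that $\CB_1$ corresponds to $B_F$. By (ii) there is a stable Borel subgroup in relative position $s_\alpha$ to $B_F$. It is a fixed point of $(P_\alpha/B)(F)$ different from the base point. Thus it gives a stable line in $\CB_1(Y_\alpha)\otimes_\CR F$ other than $\CR(\alpha\delta)\otimes_\CR F$, where $\delta$ is the parameter of $\CB_1$.
\end{proof}

We call $\rho\colon\sG_K\to G(\Qpbar)$ \emph{irreducible} if its image lies in no proper parabolic subgroup.

\begin{proposition}\label{PropCriterion}
Let $\CE$ be a $G$-module that has a triangulation.
\begin{enumerate}
\item $\CE$ is \'etale if and only if $\nu(\delta')\succeq0$ for the parameter $\delta'$ of every triangulation of $\CE$.
\item Assume that $\nu(\delta')\succ0$ for the parameter $\delta'$ of every triangulation of $\CE$ over every finite extension of $L$. Then $\CE$ comes from an irreducible representation.
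\end{enumerate}
\end{proposition}

\begin{proof}
(a) For dominant $\lambda$ the module $\CR(\lambda\delta')$ is a submodule of $\CE(V_\lambda)$. So the condition is necessary.

Conversely assume that some $\CE(V)$ is not \'etale. After passing to the dual if necessary, $\CE(V)$ has a negative slope. After passing to an exterior power, the first step $\CL$ of its slope filtration has rank one and negative slope.

By Theorem~\ref{ThmSlopes} the slope filtrations of the modules $\CE(V')$ are functorial in $V'$ and compatible with tensor products. They are compatible with exact sequences, because $\Rep_LG$ is semi-simple. The slopes have bounded denominators, because $\Rep_LG$ has a tensor generator. By \cite[IV.2]{Saavedra} the stabilizer of all these filtrations is therefore a parabolic subgroup $Q$ of $G_F$. It is stable, and so by Lemma~\ref{LemmaChambers} it contains the Borel subgroup of a triangulation $\CB'$. Let $\delta'$ be the parameter of $\CB'$, and take for $c$ a cocycle of $\CB'$.

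The line $\CL\otimes_\CR F\subset V\otimes_LF$ is then stable under $B_F$. Over a given factor of $F$ it therefore lies in $V^{(\lambda)}\otimes_LF$, where $V^{(\lambda)}\subset V$ is the space of highest weight vectors of some dominant weight $\lambda$. So $\CL$ meets the saturated submodule $\CB'(V^{(\lambda)})$ non-trivially, and hence is contained in it. This submodule is a direct sum of copies of $\CR(\lambda\delta')$. It follows that $\langle\lambda,\nu(\delta')\rangle$ is at most the slope of $\CL$, which is negative.

(b) By (a) we may assume, after enlarging $L$, that $\CE$ comes from a representation $\rho$. If $\rho$ is not irreducible, we may further assume that it takes values in a proper parabolic subgroup $Q\supset B$. Choose a dominant weight $\lambda$ that extends to a character of $Q$ and pairs non-trivially with some simple coroot. The reduction to $Q$ defines a stable parabolic subgroup of $G_F$. Let $\delta'$ be the parameter of a triangulation whose Borel subgroup lies in it. Then $\CR(\lambda\delta')\cong\Drig(\lambda\circ\rho)$, and so $\langle\lambda,\nu(\delta')\rangle=0$. This contradicts $\nu(\delta')\succ0$.
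\end{proof}

\section{The slope inequalities}\label{SectInequalities}

\begin{definition}\label{DefDot}
Let $\delta\colon K^\times\to T(L)$ be a character, and put $k_\tau=\wt_\tau(\delta)$.
\begin{enumerate}
\item We let $\Delta_\delta$ be the set of $\alpha\in\Delta$ for which $\alpha\delta$ is positive. We write $P\supset B$ for the parabolic subgroup of type $\Delta_\delta$, $U_P$ for its unipotent radical, $M\supset T$ for its Levi subgroup, and $W_\delta$ for the Weyl group of $M$.
\item For $w\in W_\delta$ we define
\[
w\cdot\delta\;=\;w(\delta)\cdot\prod_{\tau\in\Sigma}(k_\tau-wk_\tau)\circ\tau .
\]
\end{enumerate}
\end{definition}

Part (b) makes sense because $k_\tau$ pairs integrally with the roots of $M$. Indeed, induction on the length of $w$ shows that $k_\tau-wk_\tau$ is an integral combination of coroots, and hence a cocharacter of $T$. The character $w\cdot\delta$ has the same weights as $\delta$, and
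\begin{equation}\label{EqSlopeDot}
\langle\lambda,\nu(w\cdot\delta)\rangle\;=\;\langle w^{-1}\lambda,\nu(\delta)\rangle+\frac1d\sum_\tau\langle\lambda-w^{-1}\lambda,k_\tau\rangle .
\end{equation}

\begin{example}\label{ExGLn}
Let $G=\GL_n$, and put $s_j=\slp(\delta_j)$ and $k_{j,\tau}=\wt_\tau(\delta_j)$. Cut $\{1,\dots,n\}$ into intervals, by cutting between $j$ and $j+1$ whenever $\delta_j/\delta_{j+1}$ is not positive. Then $\nu(w\cdot\delta)\succeq0$ holds for all $w\in W_\delta$ if and only if $s_1+\dots+s_n=0$ and
\[
\sum_{j\le a}s_j+\sum_{j\in J}s_j+\frac1d\sum_\tau\Bigl(\,\sum_{j=a+1}^{a+|J|}k_{j,\tau}-\sum_{j\in J}k_{j,\tau}\Bigr)\;\ge\;0
\]
for each of the intervals $\{a+1,\dots,b\}$ and each subset $J$ of it. If all intervals have length one, these are the inequalities for the partial sums. If there is only one interval, they are Mazur's inequalities. For $n=2$ and $K=\Qp$ they say that $s_1=-s_2\ge0$, and that $s_1\le k_1-k_2$ whenever $k_1-k_2\in\BZ_{\ge1}$, in agreement with \cite{Colmez}.
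\end{example}

\begin{proposition}\label{PropSub}
Let $\CB$ be a $B$-module with parameter $\delta$, and let $\lambda$ be dominant. After enlarging $L$, the module $\CB(V_\lambda)$ has a submodule of rank one whose slope is at most $\langle\lambda,\nu(w\cdot\delta)\rangle$ for every $w\in W_\delta$.
\end{proposition}

\begin{proof}
Let $V\subset V_\lambda$ be the space of $U_P$-invariants. It is a representation of $P$ on which $M$ acts irreducibly with highest weight $\lambda$. For each weight $\mu$ of $V$ the difference $\lambda-\mu$ is a sum of roots in $\Delta_\delta$. So we can write
\[
(\mu-\lambda)\delta=x^{m_\mu}\chi_\mu,\qquad m_{\mu,\tau}=\langle\mu-\lambda,k_\tau\rangle\in\BZ_{\le0},
\]
with $\chi_\mu$ smooth. The module $D=\CB(V)\otimes\CR(\lambda\delta)^\vee$ is a successive extension of the modules $\CR(x^{m_\mu}\chi_\mu)$.

We show that $D$ is de Rham, by the argument of \cite[Proposition~2.3.4]{BC}. Fix $\tau$, and let $V^{j}$ be the sum of the weight spaces of $V$ with $m_{\mu,\tau}\ge j$. The positive roots of $M$ pair positively with $k_\tau$, and $U_P$ acts trivially on $V$. Hence $V^j$ is stable under $B$, and $U$ acts trivially on $V^j/V^{j+1}$. We obtain a decreasing filtration of $\bW_\tau(D)$ whose $j$-th graded piece is a direct sum of copies of $t^j\bB_\tau$. It splits by \eqref{EqTate} and induction. So $D$ is de Rham.

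By Lemma~\ref{LemmaLine} the module $D$ has a submodule of rank one and of slope at most $\min_\mu\slp(\chi_\mu)$. Thus $\CB(V)\subset\CB(V_\lambda)$ has a submodule of rank one whose slope is at most
\[
\langle\lambda,\nu(\delta)\rangle+\slp(\chi_\mu)\;=\;\langle\mu,\nu(\delta)\rangle+\frac1d\sum_\tau\langle\lambda-\mu,k_\tau\rangle
\]
for every weight $\mu$ of $V$. Take $\mu=w^{-1}\lambda$ and use \eqref{EqSlopeDot}.
\end{proof}

\begin{theorem}\label{ThmNecessary}
If $\delta$ is a parameter of a trianguline representation $\sG_K\to G(\Qpbar)$, then $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$.
\end{theorem}

\begin{proof}
In Proposition~\ref{PropSub} the module $\CB(V_\lambda)$ is now \'etale. So $\langle\lambda,\nu(w\cdot\delta)\rangle\ge0$ for all dominant $\lambda$.
\end{proof}

\section{Generic extensions}\label{SectGeneric}

We keep the notation of Definition~\ref{DefDot}, and we put $B_M=B\cap M$.

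\begin{definition}\label{DefResonant}
The character $\delta$ is \emph{resonant} if $\beta(w\cdot\delta)$ is special for some $w\in W_\delta$ and some root $\beta$ of $U_P$.
\end{definition}

\begin{remark}\label{RemResonant}
(1) The character $\beta(w\cdot\delta)$ differs from $(w^{-1}\beta)\delta$ by an algebraic character, and $w^{-1}\beta$ is again a root of $U_P$. So $\delta$ is non-resonant if there is no root $\beta$ of $U_P$ for which $\epsilon^{-1}\cdot\beta\delta$ is algebraic. No condition is imposed on the roots of $M$.

\smallskip\noindent
(2) If $\beta(w\cdot\delta)$ is special, then $\beta\delta$ is positive. So the root $\beta$ in Definition~\ref{DefResonant} cannot be simple. In particular there are no resonant characters if $G$ has semi-simple rank one.
\end{remark}

We begin with the Levi subgroup. Triangulations of $M$-modules are taken with respect to $B_M$.

\begin{lemma}\label{LemmaLevi}
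Assume that $G$ is adjoint. After enlarging $L$ there is an $M$-module $\CM$ with the following properties.
\begin{enumerate}
\item $\CM$ has only finitely many triangulations, and it acquires no further ones over finite extensions of $L$.
\item Each of these has parameter $w\cdot\delta$ for some $w\in W_\delta$, and one of them has parameter $\delta$.
\end{enumerate}
If $\Delta_\delta=\emptyset$, it is not necessary to enlarge $L$.
\end{lemma}

\begin{proof}
If $\Delta_\delta=\emptyset$, then $M=T$ and we take the $T$-module defined by $\delta$. In general we proceed in three steps.

\medskip\noindent
1. The simple roots form a basis of $X^*(T)$, and the center $Z$ of $M$ is the split torus on which the roots in $\Delta_\delta$ are trivial. So we can write
\[
\delta=x^h\cdot\chi\cdot\zeta,\qquad x^h=\prod_\tau h_\tau\circ\tau,
\]
where $\zeta$ takes values in $Z(L)$, the character $\chi\colon K^\times\to T(L)$ is smooth, and the cocharacters $h_\tau\in X_*(T)$ pair positively with all $\alpha\in\Delta_\delta$. Then $w\cdot\delta=x^h\cdot w(\chi)\cdot\zeta$ for $w\in W_\delta$.

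Let $S\subset T$ be the Zariski closure of the image of $\chi$, and let $C$ be the identity component of its centralizer in $M$. This is a split reductive group with Borel subgroup $B\cap C$. Choose $u\in(U\cap C)(L)$ that is regular unipotent in $C$, and define
\[
r\colon K^\times\longrightarrow B_M(L),\qquad r(a)=\chi(a)\,u^{\val(a)},
\]
where $\val\colon K^\times\to\BZ$ is the normalized valuation. We regard $r$ as a representation of the Weil group.

We claim that every Borel subgroup of $M_{\Qpbar}$ that contains the image of $r$ has the form $wB_Mw^{-1}$ with $w\in W_\delta$. By the Jordan decomposition such a subgroup contains $S$ and $u$. By the Bruhat decomposition the fixed locus of $S$ on $M/B_M$ is the union of the $C$-orbits of the points $wB_M$. Each of these orbits is the flag variety of $C$. On it $u$ has a unique fixed point, namely the point fixed by $B\cap C$. This point is fixed by $T$, and the claim follows.

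\medskip\noindent
2. Let $B_M^-$ be the Borel subgroup of $M$ opposite to $B_M$, and choose representatives $\dot w\in M(L)$ of the elements $w\in W_\delta$. Since $M(L)$ is Zariski dense in $M$, there is an element
\[
g\in M(L)\cap\bigcap_{w\in W_\delta}\dot w\,B_MB_M^- .
\]
For a representation $V$ of $M$ with weight spaces $V[\mu]$ we set
\[
V_{\tau,\le j}\;=\;g\cdot\bigoplus_{\langle\mu,h_\tau\rangle\le j}V[\mu].
\]
Together with $r$ and $N=0$ this makes $V$ into a filtered Weil--Deligne representation. We enlarge $L$ so that Theorem~\ref{ThmBerger} applies to a field $K'$ over which $r$ is unramified. Decompose $V=\bigoplus_\omega V^\omega$ according to the characters $\omega$ of $Z$, and define
\[
\CM(V)\;=\;\bigoplus_\omega\bD(V^\omega)\otimes\CR(\omega\zeta).
\]
This is an $M$-module.

Let $w\in W_\delta$ be such that $wB_Mw^{-1}$ contains the image of $r$; for example $w=1$. Write $g=\dot w\,b\,b^-$ with $b\in B_M(L)$ and $b^-\in B_M^-(L)$. The direct sum in the definition of $V_{\tau,\le j}$ is stable under $B_M^-$. So after translation by $\dot w^{-1}$ the filtration at $\tau$ is the one defined by the cocharacter $bh_\tau b^{-1}$ of $B_M$. The Weil group then acts through $\dot w^{-1}r\dot w$, which takes values in $B_M(L)$. These data make sense on every representation of $B_M$. Their images in $T$ are $h_\tau$ and $w^{-1}(\chi)$. Applying $\bD$ and twisting by $\zeta$ as above, we obtain a triangulation of $\CM$ with parameter $x^h\cdot w^{-1}(\chi)\cdot\zeta=w^{-1}\cdot\delta$.

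\medskip\noindent
3. It remains to show that there are no other triangulations, over $L$ or over a finite extension. Let $V$ be an irreducible representation of $M$ whose highest weight is strictly dominant for $M$. The closed orbit in the variety of lines in $V$ is $M/B_M$. A line lies in it if and only if its tensor powers are killed by certain $M$-equivariant linear maps, namely those given by the homogeneous ideal of the orbit.

By Lemma~\ref{LemmaChambers}(a) a triangulation is therefore determined by a saturated submodule of rank one of $\CM(V)$, whose tensor powers are killed by the corresponding maps. By Theorem~\ref{ThmBerger} this submodule comes from an $r$-stable line in $V$. The line lies in $M/B_M$, because $\bD$ is a faithful tensor functor. So it defines a Borel subgroup containing the image of $r$. By Step~1 the triangulation is one of those constructed in Step~2.
\end{proof}

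\begin{proposition}\label{PropGeneric}
Let $\delta$ be non-resonant. After enlarging $L$ there is a $G$-module $\CE$ with the following properties.
\begin{enumerate}
\item $\CE$ has a triangulation with parameter $\delta$.
\item If $\delta'$ is the parameter of any triangulation of $\CE$ over a finite extension of $L$, then $\nu(\delta')=\nu(w\cdot\delta)$ for some $w\in W_\delta$.
\end{enumerate}
If $\Delta_\delta=\emptyset$, it is not necessary to enlarge $L$.
\end{proposition}

\begin{proof}
In the first three steps we assume that $G$ is adjoint. Let $\CM$ be as in Lemma~\ref{LemmaLevi}, and let $c_M$ be a cocycle for it.

\medskip\noindent
1. We first construct lifts of $\CM$ to $P$. Let $U_P=U_1\supset U_2\supset\dots$ be the descending central series. The vector groups $\Fn_i=U_i/U_{i+1}$ are representations of $M$. If $\delta'$ is the parameter of a triangulation of $\CM$, then $\CM(\Fn_i)$ is a successive extension of modules $\CR(\beta\delta')$, where $\beta$ is a root of $U_P$. As $\delta$ is non-resonant, Theorem~\ref{ThmRankOne}(b) shows that all these modules have vanishing $H^2$. In particular $H^2(\CM(\Fn_i))=0$.

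Let $e\in H^1(\CM(\Fn_1))$, and represent it by a cocycle $\tilde e$. Then $g\mapsto\tilde e(g)c_M(g)$ is a cocycle with values in the $\CR$-points of $\Fn_1\rtimes M=P/U_2$. Suppose that we have lifted it to $P/U_i$. Choose any set-theoretic lift to $(P/U_{i+1})(\CR)$. Its failure to be a cocycle is a $2$-cocycle of $\Lambda$ with values in $\CM(\Fn_i)$. This is a coboundary, and so the lift can be corrected to a cocycle. By induction we arrive at a cocycle $c\colon\Lambda\to P(\CR)$. It defines a $P$-module, because every representation of $P$ is a successive extension of representations of $M$.

Let $\CE$ be the induced $G$-module. The subgroup $P_F$ is stable. The Borel subgroups of $G_F$ contained in $P_F$ correspond to the Borel subgroups of $M_F$. So the triangulations of $\CE$ inside $P_F$ correspond to the triangulations of $\CM$, and they have the same parameters. In particular (a) holds for every $e$.

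\medskip\noindent
2. Next we choose $e$. Let $\CB'$ be one of these finitely many triangulations, let $\delta'$ be its parameter, and let $\alpha\in\Delta\smallsetminus\Delta_\delta$. The root coordinate for $\alpha$ is trivial on $U\cap M$ and on $U_2$. It defines a $B_M$-equivariant surjection from $\Fn_1$ onto the character $\alpha$. Hence we obtain a surjection $\CM(\Fn_1)\to\CR(\alpha\delta')$, and the induced map
\[
H^1(\CM(\Fn_1))\longrightarrow H^1(\alpha\delta')
\]
sends $e$ to $e_\alpha(\CB')$. This map is surjective, because the kernel of $\CM(\Fn_1)\to\CR(\alpha\delta')$ is a successive extension of modules $\CR(\beta\delta')$ with vanishing $H^2$.

The character $\alpha\delta'$ has the same weights as $\alpha\delta$, and so it is not positive. By Lemma~\ref{LemmaGenSplit} the classes $e$ for which $e_\alpha(\CB')$ is generically split form a proper subspace. There are finitely many pairs $(\CB',\alpha)$, and $L$ is infinite. So we can choose $e$ outside all these subspaces. By Lemmas~\ref{LemmaGenSplit} and~\ref{LemmaLevi}(a) the resulting property persists over every finite extension of $L$.

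\medskip\noindent
3. We show that for this $e$ every triangulation of $\CE$ lies inside $P_F$, which proves (b). Let $B''$ be a stable Borel subgroup. Then $B'=\pr_{P_F}(B'')$ is stable and belongs to one of the triangulations $\CB'$ of Step~2. The element $w=\pos(B',B'')$ is the shortest element of $W_\delta w$.

Assume that $w\neq1$. Then $\ell(s_\alpha w)<\ell(w)$ for some $\alpha\in\Delta$, and $\alpha\notin\Delta_\delta$ by the minimality of $w$. By Lemma~\ref{LemmaChambers}(c) the class $e_\alpha(\CB')$ is generically split. This contradicts the choice of $e$. Thus $B''=B'$.

\medskip\noindent
4. Finally let $G$ be arbitrary, and let $\delta_{\rm ad}$ be the image of $\delta$ in the torus $T_{\rm ad}$ of the adjoint group. It is non-resonant. The preceding steps give a $G_{\rm ad}$-module $\CE_{\rm ad}$ with a triangulation of parameter $\delta_{\rm ad}$. Choose a cocycle in $T(\CR)$ for $\delta$, and a cocycle in $B_{\rm ad}(\CR)$ for this triangulation, such that both have the same image in $T_{\rm ad}(\CR)$. Since $B=B_{\rm ad}\times_{T_{\rm ad}}T$, they define a $B$-module with parameter $\delta$. Let $\CE$ be the induced $G$-module.

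The modules $\CE$ and $\CE_{\rm ad}$ have the same stable Borel subgroups. So the parameter $\delta'$ of a triangulation of $\CE$ has the same image in $T_{\rm ad}$ as $w\cdot\delta$, for some $w\in W_\delta$. The two characters also have the same image in $G/G_{\rm der}$, namely that of $\delta$. As $T\to T_{\rm ad}\times G/G_{\rm der}$ is an isogeny, we get $\nu(\delta')=\nu(w\cdot\delta)$.
\end{proof}

\begin{theorem}\label{ThmExistence}
A non-resonant character $\delta$ is a parameter of a trianguline representation $\rho\colon\sG_K\to G(\Qpbar)$ if and only if $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$. If $\nu(w\cdot\delta)\succ0$ for all $w\in W_\delta$, then $\rho$ can be chosen irreducible.
\end{theorem}

\begin{proof}
The inequalities are necessary by Theorem~\ref{ThmNecessary}. For the remaining assertions apply Proposition~\ref{PropCriterion} to the $G$-module of Proposition~\ref{PropGeneric}.
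\end{proof}

When the inequalities fail, the same construction gives the extension that is closest to being pure. The \emph{slope polygon} of a $(\phi,\Gamma)$-module $D$ of rank $n$ is the convex polygon on $[0,n]$ whose value at $i$ is the sum of the $i$ smallest slopes of $D$. The following corollary may be compared with the results of \cite{BFH} on extensions of vector bundles on the Fargues--Fontaine curve, where there is no Galois action.

\begin{corollary}\label{CorPolygon}
Let $G=\GL_n$. For $0\le i\le n$ let $m_i$ be the minimum, over $w\in W_\delta$, of the sum of the first $i$ entries of $\nu(w\cdot\delta)$. Let $\Pi$ be the largest convex function on $[0,n]$ with $\Pi(i)\le m_i$ for all $i$. The slope polygon of every successive extension with parameter $\delta$ lies on or below $\Pi$. If $\delta$ is non-resonant, then after enlarging $L$ there is such an extension whose slope polygon equals $\Pi$.
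\end{corollary}

\begin{proof}
The value of the slope polygon of $D$ at $i$ is the smallest slope of $\bigwedge^iD$. It is at most $m_i$ by Proposition~\ref{PropSub}. Now let $D$ be the module given by Proposition~\ref{PropGeneric}. By Lemma~\ref{LemmaChambers}(b) its slope filtration can be refined to a triangulation. So at each vertex $i$ its slope polygon has value at least $m_i\ge\Pi(i)$. As $\Pi$ is convex, the polygon lies on or above $\Pi$.
\end{proof}

\section{The image of the trianguline variety}\label{SectVariety}

Let $\CT$ be the rigid analytic space of continuous characters of $K^\times$ with values in $T$. For a continuous representation $\bar\rho\colon\sG_K\to G(\overline{\mathbb F}_p)$ let $\FX_{\bar\rho}$ be the rigid analytic generic fiber of its universal framed deformation ring. Its $\Qpbar$-points are the lifts of $\bar\rho$ to $G(\overline{\BZ}_p)$.

\begin{definition}\label{DefXtri}
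A character $\delta$ is \emph{regular} if $H^0(\beta\delta)=H^2(\beta\delta)=0$ for all roots $\beta$. The \emph{trianguline variety} $\Xtri(\bar\rho)\subset\FX_{\bar\rho}\times\CT$ is the Zariski closure of the set of pairs $(\rho,\delta)$ for which $\delta$ is regular and $\rho$ is trianguline with parameter $\delta$.
\end{definition}

For $\GL_n$ this is the definition of \cite{BHS}; for general $G$ see \cite{CMQ}. Of the notion of regularity we only use that $\delta$ is regular if none of the numbers $\wt_\tau(\beta\delta)$ is an integer.

\begin{theorem}\label{ThmImage}
A continuous character $\delta\colon K^\times\to T(\Qpbar)$ lies in the image of $\Xtri(\bar\rho)$ for some $\bar\rho$ if and only if $\nu(\delta)\succeq0$.
\end{theorem}

\begin{proof}
The necessity is a standard consequence of \cite{KPX}, and we recall the argument. Fix a dominant weight $\lambda$. The modules $\Drig(V_\lambda\circ\rho)\otimes\CR(\lambda\delta)^\vee$ are the fibers of a family of $(\phi,\Gamma)$-modules over $\FX_{\bar\rho}\times\CT$. By \cite[Theorems~4.4.3 and~4.4.5]{KPX} the cohomology of such a family is locally computed, compatibly with base change, by a complex of finite projective modules in degrees $0,1,2$. So the set of points at which the fiber has non-zero $H^0$ is Zariski closed. It contains all pairs $(\rho,\delta)$ for which $\delta$ is a parameter of $\rho$, and hence it contains $\Xtri(\bar\rho)$. At each of its points $\CR(\lambda\delta)$ embeds into an \'etale module. Thus $\langle\lambda,\nu(\delta)\rangle\ge0$.

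Conversely let $\delta\in\CT(L)$ satisfy $\nu(\delta)\succeq0$. Let $\xi\in X_*(T)$ be the sum of the positive coroots, and let $\log$ be the logarithm on $\Qp^\times$ with $\log p=0$. For $z\in\BZ_p$ define $\delta_z\in\CT(L)$ by
\[
\delta_z(a)\;=\;\delta(a)\cdot\xi\bigl(\exp(z\log\Nm_{K/\Qp}(a))\bigr).
\]
Then $\nu(\delta_z)=\nu(\delta)$, and $\wt_\tau(\beta\delta_z)=\wt_\tau(\beta\delta)+\langle\beta,\xi\rangle z$. Here $\langle\beta,\xi\rangle\ne0$ for every root $\beta$. So for all but countably many $z$ none of these weights is an integer. Choose a sequence $z_n\to0$ of such elements. The characters $\delta_{z_n}$ are regular and non-resonant, and $\Delta_{\delta_{z_n}}=\emptyset$.

By Propositions~\ref{PropGeneric} and~\ref{PropCriterion} there are \'etale $G$-modules over $L$ that have triangulations with parameters $\delta_{z_n}$. As we noted in Section~\ref{SectTriang}, they come from representations $\rho_n\colon\sG_K\to G(L')$, for a finite extension $L'$ that does not depend on $n$.

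Every compact subgroup of $G(L')$ lies in a maximal one, and these form finitely many conjugacy classes; see \cite[\S\,3]{TitsCorvallis}. Moreover every compact subgroup of $G(L')$ is conjugate, over a finite extension $L''$, to a subgroup of $G(\CO_{L''})$; see \cite[Theorem~4.8]{BHKT}. So after conjugation we may assume that all $\rho_n$ take values in $G(\CO_{L''})$, for one finite extension $L''$.

The group $\sG_K$ has only finitely many open subgroups of any given index. Hence for each $m$ it has only finitely many continuous homomorphisms to $G(\CO_{L''}/p^m)$. By a diagonal argument a subsequence of the $\rho_n$ converges uniformly to a continuous representation $\rho\colon\sG_K\to G(\CO_{L''})$. We may assume that all its members have the same reduction $\bar\rho$ as $\rho$. The points $(\rho_n,\delta_{z_n})$ of this subsequence lie on $\Xtri(\bar\rho)$, and they converge to $(\rho,\delta)$ in $(\FX_{\bar\rho}\times\CT)(L'')$. The $L''$-points of a Zariski closed subspace form a closed set for the $p$-adic topology. Therefore $(\rho,\delta)\in\Xtri(\bar\rho)$.
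\end{proof}

\begin{remark}
(1) For $G=\GL_n$ one can take $L''=L'=L$. So every $\delta\in\CT(L)$ with $\nu(\delta)\succeq0$ is the image of an $L$-valued point.

\smallskip\noindent
(2) Suppose that $\nu(\delta)\succeq0$, but that $\nu(w\cdot\delta)\succeq0$ fails for some $w\in W_\delta$. Then there are points $(\rho,\delta)$ on trianguline varieties, but by Theorem~\ref{ThmNecessary} the character $\delta$ is not a parameter of $\rho$ at any of them. For non-resonant $\delta$ Theorem~\ref{ThmExistence} shows that this happens in no other case.
\end{remark}

\section{The case of dimension three}\label{SectThree}

In this section $K=\Qp$ and $G=\GL_3$. We write $k_i=\wt(\delta_i)$ and $s_i=\slp(\delta_i)$. The \emph{degree} of a $(\phi,\Gamma)$-module is the slope of its determinant. By Theorem~\ref{ThmSlopes} a module of degree zero is \'etale if and only if all its saturated submodules have non-negative degree.

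\begin{theorem}\label{ThmThree}
A triple $\delta=(\delta_1,\delta_2,\delta_3)$ is a parameter of a trianguline representation of $\sG_{\Qp}$ if and only if the following conditions hold.
\begin{enumerate}
\item $\nu(w\cdot\delta)\succeq0$ for all $w\in W_\delta$.
\item If $k_1-k_3\in\BZ_{\ge1}$ and $\delta_1/\delta_2=\epsilon x^{-a}$ with $a\in\BZ_{\ge1}$, then $s_3+k_2-k_3\ge0$.
\item If $k_1-k_3\in\BZ_{\ge1}$ and $\delta_2/\delta_3=\epsilon x^{-a}$ with $a\in\BZ_{\ge1}$, then $s_1+k_2-k_1\le0$.
\end{enumerate}
\end{theorem}

The proof uses the following construction.

\begin{lemma}\label{LemmaFork}
Assume that $s_1+s_2+s_3=0$, that $s_2,s_3\le0$, and that $\delta_2/\delta_3$ is not algebraic. Assume further that $\delta_1/\delta_2$ is not positive and that $\delta_1/\delta_3$ is special. Then $\delta$ is a parameter of a trianguline representation.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemmaGenSplit} there is an extension
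\[
0\longrightarrow\CR(\delta_1)\longrightarrow D\longrightarrow\CR(\delta_2)\oplus\CR(\delta_3)\longrightarrow0
\]
for which neither of the two components is generically split. Since $\delta_2/\delta_3$ is not algebraic, the two summands are the only saturated submodules of rank one of the quotient. A non-zero saturated submodule of $D$ that does not contain $\CR(\delta_1)$ would inject into the quotient. It would therefore have a submodule of rank one that injects into one of the summands, and this is impossible. So the proper non-zero saturated submodules of $D$ are $\CR(\delta_1)$ and the preimages of the two summands. Their degrees are $s_1$, $-s_3$ and $-s_2$. Hence $D$ is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmThree}]
Duality replaces $\delta$ by $(\delta_3^{-1},\delta_2^{-1},\delta_1^{-1})$. It preserves (a) and exchanges (b) and (c). Condition (a) is necessary by Theorem~\ref{ThmNecessary}, and we assume it from now on.

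Under the hypothesis of (b) we have $k_2\ge k_1>k_3$, the group $W_\delta$ is generated by the transposition $w=(23)$, and the quotient of the first and the last entry of $w\cdot\delta$ is special. So $\delta$ is resonant. By duality the same holds under the hypothesis of (c). For non-resonant $\delta$ the theorem is thus a case of Theorem~\ref{ThmExistence}.

Let $\delta$ be resonant. Then $k_1-k_3\in\BZ_{\ge1}$ by Remark~\ref{RemResonant}(2), and $\Delta_\delta\ne\Delta$.

\medskip\noindent
1. Suppose that $k_1-k_2\notin\BZ$. Then (b) and (c) are empty, $W_\delta$ is trivial, and $\delta_1/\delta_3$ is special. By duality we may assume that $s_2\le0$, and $s_3\le0$ holds by (a). So Lemma~\ref{LemmaFork} applies.

\medskip\noindent
2. From now on suppose that $k_1-k_2\in\BZ$. By duality we may assume that $k_2\ge k_1>k_3$. Then (c) is empty. After twisting by a character of slope zero we may assume that all $k_i$ are integers. Write $\delta_i=x^{k_i}\chi_i$ with $\chi_i$ smooth, and put $v_i=\slp(\chi_i)$. Condition (a) reads
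\begin{equation}\label{EqThree}
\sum_i(v_i+k_i)=0,\qquad v_1+k_1\ge0,\qquad v_2+k_3\le0,\qquad v_3+k_3\le0 .
\end{equation}
Resonance means that $\chi_1=|\cdot|\chi_j$ for $j=2$ or $j=3$. For this $j$ we have $v_j=v_1+1$. It follows that $v_1+k_3\le0$ and $v_j+k_2\ge0$. Condition (b) says that $v_3+k_2\ge0$ if $\chi_1=|\cdot|\chi_2$.

We claim that $\delta$ is a parameter whenever
\begin{equation}\label{EqExtra}
v_2+k_2\ge0\qquad\text{and}\qquad v_3+k_2\ge0 .
\end{equation}
Let $V=L^3$ with basis $e_1,e_2,e_3$. As in the proof of Lemma~\ref{LemmaLevi}, choose an upper triangular representation $r$ of the Weil group with diagonal $(\chi_1,\chi_2,\chi_3)$ that has one Jordan block for each of the distinct characters. It has finitely many stable subspaces. Put $N=0$, and choose a line $\ell\subset V$ that lies in no stable plane. Define
\[
V_{\le m}=\begin{cases}0&\text{for }m<k_3,\\ \ell&\text{for }k_3\le m<k_1,\\ \ell+Le_1&\text{for }k_1\le m<k_2,\\ V&\text{for }k_2\le m.\end{cases}
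\]
The line $Le_1$ has jump $k_1$. Any other stable line $\ell'$ has jump $k_2$, because $\ell$ does not lie in the stable plane $\ell'+Le_1$. The quotient of $V$ by any stable plane has jump $k_3$. So the standard flag gives a triangulation of $\bD(V)$ with parameter $\delta$. Each proper non-zero saturated submodule has degree $v_1+k_1$, or $v_i+k_2$, or $-(v_i+k_3)$ for some $i$. All these numbers are non-negative. This proves the claim.

\medskip\noindent
3. Suppose that $\chi_1\ne|\cdot|\chi_2$, so that (b) is empty. Then $\chi_1=|\cdot|\chi_3$, and hence $\chi_2\ne\chi_3$ and $v_3+k_2\ge0$. If $s_2=v_2+k_2$ is non-negative, then \eqref{EqExtra} holds. If it is negative, then Lemma~\ref{LemmaFork} applies. In both cases $\delta$ is a parameter.

\medskip\noindent
4. Finally suppose that $\chi_1=|\cdot|\chi_2$. Then $v_2+k_2\ge0$, and (b) is equivalent to \eqref{EqExtra}. So (b) is sufficient. To see that it is necessary, let $D$ be \'etale with a triangulation of parameter $\delta$, and let $D_2\subset D$ be its step of rank two.

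The space $H^1(\delta_1/\delta_2)$ has dimension one by Theorem~\ref{ThmRankOne}(b). It contains a non-zero de Rham class. Namely, take the Weil--Deligne representation $\chi_1\oplus\chi_2$ with $Ne_2=e_1$, and the split filtration with jumps $k_1$ and $k_2$. Therefore $D_2$ is de Rham. Since $k_1,k_2>k_3$, the module $D$ is de Rham by \eqref{EqTate}. By Lemma~\ref{LemmaLine} it has a submodule of rank one and of slope at most $v_3+k_2$. As $D$ is \'etale, we get $v_3+k_2\ge0$.
\end{proof}

\begin{example}
The triple $\delta=(x^2|x|,\;x^2,\;|x|^3)$ is regular in the sense of Definition~\ref{DefXtri}. Its weights are $(2,2,0)$, and $W_\delta$ is generated by $w=(23)$. We have $w\cdot\delta=(x^2|x|,\;x^2|x|^3,\;1)$, and so
\[
\nu(\delta)=(1,2,-3)\qquad\text{and}\qquad\nu(w\cdot\delta)=(1,-1,0).
\]
Thus $\delta$ satisfies the inequalities of Theorem~\ref{ThmNecessary}, and by Theorem~\ref{ThmImage} it occurs on a trianguline variety. However $\delta_1/\delta_2=\epsilon x^{-1}$ and $s_3+k_2-k_3=-1$. So $\delta$ is not a parameter of any Galois representation. This shows that non-resonance cannot be replaced by regularity in Theorem~\ref{ThmExistence}.
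\end{example}

\end{document}
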